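\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm,amscd}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbf{V}(\R)}
\newcommand{\Sch}{\mathbf{Sch}_{c}(\R)}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\Na}{\mathcal{N}}
\newcommand{\FA}{\mathcal{A}}
\newcommand{\FB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\s}{\mathbf{s}\,}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Cone}{Cone}

\title{The real weight complex and a decomposition of the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of McCrory and Parusi\'nski that the weight complex of a real algebraic variety exists, is unique, and is represented by an explicit filtration of the semialgebraic chains.

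The diagonal of a closed manifold is bordant to a union of products. By letting the bordism act on chains, we compare the Nash constructible filtration of a Nash manifold with the canonical filtration in a single step. The proof uses neither the extension criterion of Guill\'en and Navarro Aznar nor Mikhalkin's theorem on blowups.
\end{abstract}

\subjclass[2020]{Primary: 14P25. Secondary: 14P20, 57R90}

\maketitle

Totaro \cite{totaro} observed that the mod 2 Borel-Moore homology of a real algebraic variety has a weight filtration. McCrory and Parusi\'nski \cite{MP} lifted it to a filtered chain complex, the \emph{weight complex}. They proved that this complex is determined by two exactness properties and its values on nonsingular projective varieties. They also proved that it is represented by Pennaneac'h's Nash constructible filtration of the semialgebraic chains \cite{penn}.

Their proof has two large ingredients. Existence and uniqueness come from the extension criterion of Guill\'en and Navarro Aznar \cite{GN}. The comparison with the explicit filtration is an induction on dimension that carries the result from the sphere to an arbitrary manifold, by means of Mikhalkin's theorem on blowup equivalence \cite{mikhalkin} and the relative Nash-Tognoli theorem. There are now other routes to existence. Kuijper \cite{kuijper} proves a version of the extension criterion for hypersheaves with values in an $\infty$-category, and Ruimy \cite{ruimy} derives the weight filtration from Bondarko's weight structure on motives. We know of no second proof of the chain-level description.

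Here we remove both ingredients. The exactness properties are immediate for the explicit filtration, so existence follows once this filtration is understood on manifolds. By classical bordism theory, the diagonal of a closed manifold $M$ is bordant in $M\times M$ to a union of products $A_j\times B_j$. Regarded as a correspondence, a bordism $W$ acts on chains in general position by an operator $h$, and
$$
c=\partial hc+h\partial c+z,
$$
where $z$ is a sum of fundamental cycles of the $B_j$. Since $W$ can be cut out of a closed Nash manifold by one inequality, $h$ preserves the filtration, and the comparison follows. So does the recursive ``geometric'' description of the filtration, which is constructed separately in \cite{MP}. Uniqueness is then a short formal argument, because it only compares functors that already exist.

The use of a decomposition of the diagonal is borrowed from the theory of Chow groups (\cite{BS}, \cite{ES}). The closest earlier result is that every homology class of a compact Nash manifold contains an arc-symmetric cycle (\cite{kucharz}, \cite{KP}); the combination of Thom's work with Nash approximation comes from there. Doubling a bordism is familiar from the proof of the Nash-Tognoli theorem, and submersive families of Nash diffeomorphisms are used for general position in \cite{MPih}.

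In section \ref{weight} we state the theorem. In section \ref{nash} we set up the Nash constructible filtration. That material is known (\cite{MPacf}, \cite{penn}, \cite{MP}), and we include the proofs so that no result of \cite{MP} is assumed.

In section \ref{manifolds} we give the new argument. In section \ref{unique} we prove uniqueness, using the hyperresolutions of diagrams of \cite{GNPP}. The appendix contains the definition of semialgebraic chains and a general position lemma.

\section{The weight complex}\label{weight}

Varieties are reduced separated $\R$-schemes of finite type, and \emph{compact} means complete. We use Chow's lemma, resolution of singularities \cite{hironaka} and the existence of compactifications \cite{nagata}. Varieties and proper morphisms form the category $\Sch$, and the nonsingular projective varieties form its full subcategory $\V$. We write $\underline X$ for the real points of $X$, and $C_*(X)$ for the semialgebraic $\Z_2$-chains of $\underline X$ with closed supports (see the Appendix). Their homology $H_*(X)$ is Borel-Moore homology.

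\subsection{Filtered complexes and diagrams}

The objects of $\Cat$ are bounded complexes of $\Z_2$ vector spaces with a finite increasing filtration $F_p$. A morphism is a \emph{quasi-isomorphism} if it induces an isomorphism on the homology of every $F_p$, or equivalently of every $F_p/F_{p-1}$. The \emph{canonical filtration} of a complex $K$ has $F^{can}_pK_k$ equal to $K_k$ for $k>-p$, to the cycles for $k=-p$, and to $0$ for $k<-p$. Thus $H_k(F^{can}_pK)$ is $H_k(K)$ if $k\ge -p$, and zero otherwise.

A \emph{type} is a finite category $I$ whose objects can be numbered so that every non-identity arrow increases the number. Let $\Ho(\Cat^I)$ be the category of $I$-diagrams in $\Cat$, with the objectwise quasi-isomorphisms inverted. Let $\square^+_n$ be the cube of subsets $\sigma\subset\{0,\dots,n\}$, with arrows from larger to smaller sets. If $K$ is a diagram of this type, $K'$ denotes its part indexed by the nonempty sets. For $K$ in $\Cat$, the \emph{simple complex} $\s K$ is the total complex, filtered termwise. It is the mapping cone of the augmentation
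$$
\varepsilon:\s K'\to K_\emptyset ,
$$
and $K$ is \emph{acyclic} if $\varepsilon$ is a quasi-isomorphism.

A square in $\Ho\Cat$ does not determine a simple complex. For this reason the theorem is understood, as in \cite{GN} (1.6.5) and (2.2.2), as a statement about \emph{rectified} functors. A rectified functor $\FA:\mathcal X\to\Ho\Cat$ is a family of functors $\mathcal X^I\to\Ho(\Cat^I)$, one for each type. They are required to be compatible, up to coherent isomorphism, with restriction along functors $J\to I$ and with natural transformations of such functors. A morphism of rectified functors is a family of natural transformations compatible with restriction. Every functor $\mathcal X\to\Cat$ gives a rectified functor.

\subsection{The main theorem}

A \emph{pair} $(X,Y)$ is a variety with a closed subvariety. A morphism of pairs is a proper morphism $f:X_1\to X_2$ with $f\inv(Y_2)=Y_1$. If a morphism of pairs $(\tilde X,\tilde Y)\to(X,Y)$ maps $\tilde X\setminus\tilde Y$ isomorphically onto $X\setminus Y$, then
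\begin{equation}\label{square}
\begin{CD}
\tilde Y @>>> \tilde X\\
@VVV @VVV\\
Y @>>> X
\end{CD}
\end{equation}
is called an \emph{acyclic square}.

A rectified functor $\FA:\Sch\to\Ho\Cat$ is \emph{acyclic} if it takes these squares to acyclic diagrams. It is \emph{additive} if it comes with isomorphisms
$$
\delta:\Cone\big(\FA(Y)\to\FA(X)\big)\to\FA(X\setminus Y)
$$
for all diagrams of pairs, natural and compatible with restriction. We normalize $\delta$ so that it induces the identity of $\FA(X)$ when $Y=\emptyset$. A morphism of additive functors must commute with $\delta$ whenever $X$ is compact.

\begin{thm}[McCrory and Parusi\'nski]\label{main}
The functor $F^{can}C_*:\V\to\Ho\Cat$ has an acyclic additive extension
$$
\mathcal WC_*:\Sch\to\Ho\Cat ,
$$
and this extension is unique up to a unique isomorphism. It is represented by the functor $\Na C_*:\Sch\to\Cat$ of semialgebraic chains with the Nash constructible filtration, and this filtration equals the geometric filtration.
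\end{thm}

An extension includes an identification with $F^{can}C_*$ on $\V$, which isomorphisms must respect. The two filtrations are defined in sections \ref{deffiltration} and \ref{consequences}. The statement combines Theorems 1.1 and 2.8 and Corollaries 3.11 and 3.12 of \cite{MP}. Along the way we also obtain Theorems 2.1 and 3.7 of that paper.

\section{The Nash constructible filtration}\label{nash}

\subsection{Nash constructible functions}

We use the Euler calculus of semialgebraically constructible integer-valued functions, in which an open $j$-cell has measure $(-1)^j$. The \emph{pushforward} $f_*\varphi(y)$ is the integral of $\varphi$ over $f\inv(y)$, and the \emph{link} $\Lambda\varphi(x)$ is its integral over a small sphere about $x$. Proper pushforward is functorial and commutes with $\Lambda$ (\cite{MPacf}, 1.2 and 1.3).

For a compact variety $X$, the \emph{Nash constructible functions} on $\underline X$ are the integer combinations of functions $f_*\one_{Z'}$, where $f:Z\to X$ is a morphism of compact varieties and $Z'$ is a connected component of $\underline Z$. On an arbitrary variety, a function is Nash constructible if its extension by zero to a compactification is.

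A \emph{Nash manifold} will be a compact semialgebraic analytic submanifold $M\subset\R^n$ without boundary, and a \emph{Nash map} is a semialgebraic analytic map. A function on $M$ is Nash constructible if its extension by zero to $\R^n$ is.

\begin{lem}\label{functions}\hfil
\begin{enumerate}
\item The Nash constructible functions on a variety form a ring. They are preserved by pullback, by proper pushforward, and by extension by zero from locally closed subvarieties.
\item If $\varphi$ is Nash constructible, so is $\frac12\Lambda\varphi$.
\item On Nash manifolds the constants are Nash constructible, and Nash constructible functions are preserved by pullback and pushforward along Nash maps.
\item Let $g$ be a Nash function on a Nash manifold $V$, with $0$ a regular value, and let $W=\{g\ge0\}$. Then $2\cdot\one_W$ is Nash constructible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For compact varieties, pushforward is composition, while pullbacks and products are computed on fiber products. Two compactifications are dominated by a third, and the extensions by zero correspond under pullback and pushforward. So the choice of compactification does not matter. The general case follows, since every morphism extends to suitable compactifications.

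(2) Since $\Lambda$ is local, we may assume that $X$ is compact. If $\pi:\tilde Z\to Z$ is a resolution that is an isomorphism outside a nowhere dense subvariety $Y\subset Z$, then
$$
\one_{Z'}=\pi_*\one_{\pi\inv (Z')}-\pi_*\one_{\pi\inv(Z'\cap Y)}+\one_{Z'\cap Y}.
$$
By induction on $\dim Z$, the functions $f_*\one_{Z'}$ with $Z$ nonsingular therefore generate. For these, $\Lambda\one_{Z'}$ is $0$ or $2\cdot\one_{Z'}$.

(3) By the Artin-Mazur theorem (\cite{BCR} 8.4.4), a connected Nash manifold $M$ is the injective image, under a polynomial map, of an open subset of a real algebraic set. This subset is compact, so it is a connected component of the real points of any compactification. Hence $\one_M$ is Nash constructible. This applies in particular to the graph $\Gamma$ of a Nash map $f$. Now use (1) on a product of projective spaces, with the formulas
$$
f_*\varphi=\mathrm{pr}_{2*}(\one_\Gamma\cdot\mathrm{pr}_1^*\varphi),\qquad
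f^*\psi=\mathrm{pr}_{1*}(\one_\Gamma\cdot\mathrm{pr}_2^*\psi).
$$

(4) Push forward the constant $1$ from each of the Nash manifolds $\{t^2=g\}\subset V\times\R$ and $\{g=0\}\subset V$, and add the results.
\end{proof}

The real points of a nonsingular projective variety lie in the affine open subvariety $\sum x_i^2\neq0$. Thus they form a Nash manifold, and by (1) the two notions of Nash constructible function on them agree.

\subsection{Definition and exactness of the filtration}\label{deffiltration}

Let $X$ be a variety or a Nash manifold, and let $p\in\Z$. A chain $c=[S]\in C_k(X)$ belongs to $\Na_pC_k(X)$ if there is a Nash constructible function $\varphi$ such that
\begin{equation}\label{describe}
\varphi\equiv 2^{k+p}\,\one_S \pmod{2^{k+p+1}\Z}
\end{equation}
outside a semialgebraic set of dimension less than $k$. We then say that $\varphi$ \emph{describes} $c$. After multiplying by the characteristic function of the Zariski closure of $S$, we may assume that the support of $\varphi$ has dimension at most $k$.

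Adding and doubling functions shows that the $\Na_pC_k(X)$ form an increasing sequence of subspaces. Since $\varphi$ is integer-valued, $\Na_pC_k(X)=0$ for $p<-k$. The equality $\Na_0C_k(X)=C_k(X)$ will come out of Corollary \ref{recursion}, and is not used before then.

\begin{prop}\label{formal}
Each $\Na_pC_*(X)$ is a subcomplex, and these subcomplexes are preserved by pushforward along proper morphisms and Nash maps. For a pair $(X,Y)$, restriction of chains gives an isomorphism of vector spaces
\begin{equation}\label{split}
\Na_pC_k(X)\cong\Na_pC_k(Y)\oplus\Na_pC_k(X\setminus Y),
\end{equation}
and hence an exact sequence of complexes, natural in the pair,
\begin{equation}\label{exact}
0\to\Na_pC_*(Y)\to\Na_pC_*(X)\to\Na_pC_*(X\setminus Y)\to0 .
\end{equation}
\end{prop}

\begin{proof}
Let $\varphi$ describe $c=[S]\in\Na_pC_k(X)$, with support of dimension at most $k$. Choose a triangulation compatible with $S$ and $\varphi$. Let $x$ lie in an open $(k-1)$-simplex, and let $v_1,\dots,v_r$ be the values of $\varphi$ on the adjacent $k$-simplices. Then
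$$
\Lambda\varphi(x)=(1+(-1)^k)\varphi(x)+(-1)^{k-1}\textstyle\sum v_i .
$$
Put $\psi=\frac12\Lambda\varphi$ for odd $k$, and $\psi=\varphi-\frac12\Lambda\varphi$ for even $k$. Then $\psi(x)=\frac12\sum v_i$. Modulo $2^{k+p}$, this is $2^{k-1+p}$ times the number of adjacent $k$-simplices contained in $S$. On simplices of dimension at least $k$ we have $\psi=\varphi\equiv0$ modulo $2^{k+p}$. So $\psi$ describes $\partial c$ as an element of $\Na_pC_{k-1}(X)$.

Let $f$ be a proper morphism or a Nash map. For $y$ outside a set of dimension less than $k$, the fiber $f\inv(y)$ meets $S$ and the support of $\varphi$ in finite sets, and misses the exceptional set of \eqref{describe}. Summing \eqref{describe} over such a fiber shows that $f_*\varphi$ describes $f_*c$.

Finally, \eqref{split} holds because describing functions can be restricted and extended by zero.
\end{proof}

Since the subcomplex $\Na_pC_*(X)$ vanishes in degrees less than $-p$, it is contained in $F^{can}_pC_*(X)$.

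\section{The filtration of a Nash manifold}\label{manifolds}

\begin{thm}\label{pure}
For every Nash manifold $M$ and every $p$, the inclusion
$$
\Na_pC_*(M)\subset F^{can}_pC_*(M)
$$
induces an isomorphism in homology.
\end{thm}

Both complexes are direct sums over the connected components, so we may assume that $M\subset\R^n$ has pure dimension $m$.

\subsection{A decomposition of the diagonal}

We need two classical results.

\smallskip
\noindent\emph{Bordism} (\cite{thom}; \cite{CF}, \S\S 8 and 17). The mod 2 homology of a finite complex $K$ has a basis represented by maps $B_j\to K$ of closed smooth manifolds. For any such basis, every map of a closed smooth manifold to $K$ is bordant to a disjoint union of composites $Q_j\times B_j\to B_j\to K$, where the $Q_j$ are closed manifolds, possibly empty.

\smallskip
\noindent\emph{Nash approximation} (\cite{BCR} 14.1.8 and 8.9.5). Every closed smooth manifold is diffeomorphic to a Nash manifold. Every Nash manifold has a neighborhood on which the nearest point retraction $\rho$ is a Nash submersion. By composing polynomial approximations with $\rho$, one approximates continuous maps of Nash manifolds by Nash maps, and diffeomorphisms by Nash diffeomorphisms.

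\begin{lem}\label{diagonal}
There exist a Nash manifold $V$ of dimension $m+1$, a Nash function $g$ on $V$ with regular value $0$, and a Nash map $(a,b):V\to M\times M$ with the following property. Let $W=\{g\geq0\}$. Up to Nash diffeomorphism, the restriction of $(a,b)$ to $\partial W$ is the disjoint union of
\begin{enumerate}
\item the diagonal $M\to M\times M$;
\item finitely many products $\alpha_j\times\beta_j:A_j\times B_j\to M\times M$ of Nash maps, with each $B_j$ of pure dimension;
\item two copies of one Nash map $E\to M\times M$.
\end{enumerate}
\end{lem}

\begin{proof}
Let the maps $\beta_j:B_j\to M$ represent a homogeneous basis of $H_*(M)$. Their products represent a basis of $H_*(M\times M)$, so the diagonal is bordant to a union of manifolds $Q_{ij}\times B_i\times B_j$. Put $A_j=\bigsqcup_iQ_{ij}\times B_i$, with its evident map $\alpha_j$ to $M$. Then the map
$$
f:E=M\sqcup\bigsqcup_jA_j\times B_j\longrightarrow M\times M
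$$
given by (1) and (2) extends over a compact manifold $W_0$ with boundary $E$. This remains true when $\alpha_j$ and $\beta_j$ are changed by homotopies, so we may take $A_j$, $B_j$, $\alpha_j$ and $\beta_j$ to be Nash.

Let $V_0$ be a Nash model of the double of $W_0$. The map extends to $V_0$ by folding. Write $W_0=\{g\geq0\}$, where $g$ is smooth and has $0$ as a regular value. A $C^1$-small change of $g$ moves $W_0$ by an isotopy of $V_0$, so we may assume that $g$ is a polynomial. Now approximate the diffeomorphism $E\to\partial W_0$ by a Nash diffeomorphism, and $V_0\to M\times M$ by a Nash map. Their composite $f':E\to M\times M$ is as close to $f$ as we wish.

Let $V_1=E\times\{u^2+v^2=1\}$, with the function $g=v$ and the map
$$
(x,u,v)\mapsto(\rho\times\rho)\Big(\tfrac{1+u}2f(x)+\tfrac{1-u}2f'(x)\Big).
$$
For $V=V_0\sqcup V_1$, the boundary $\partial W$ consists of $(E,f)$ and two copies of $(E,f')$.
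\end{proof}

\subsection{The homotopy formula}

\begin{prop}\label{key}
Let $c\in C_k(M)$ and $p\ge-k$. If $\partial c\in\Na_pC_{k-1}(M)$, then
$$
c\in\Na_pC_k(M)+\partial C_{k+1}(M).
$$
\end{prop}

\begin{proof}
Write $c=[S]$ and $\partial c=[T]$. Let $\varphi$ describe $\partial c$, with exceptional set $R$ of dimension less than $k-1$. Take $V$, $W$, $a$, $b$ from Lemma \ref{diagonal}. We may replace $(a,b)$ by $(\gamma a,\gamma b)$ for any Nash diffeomorphism $\gamma$ of $M$, since $\gamma\times\gamma$ preserves the diagonal and takes products to products. By the general position Lemma \ref{position}, we may therefore assume that
\begin{equation}\label{dimensions}
\dim(W\cap a\inv L)\le\dim L+1,\qquad \dim(\partial W\cap a\inv L)\le\dim L
\end{equation}
for $L=S,T,R$, and that
\begin{equation}\label{leibniz}
\partial[W\cap a\inv S]=[W\cap a\inv T]+[\partial W\cap a\inv S]\quad\text{in }C_k(V).
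\end{equation}
Put $hc=b_*[W\cap a\inv S]$ and $h\partial c=b_*[W\cap a\inv T]$.

We compute the image under $b_*$ of the last term of \eqref{leibniz}. The diagonal contributes $c$, and the two copies of $E$ cancel. The product $A_j\times B_j$ contributes $b_*[\alpha_j\inv(S)\times B_j]$. This is zero if $\dim B_j<k$, because it is supported in $\beta_j(B_j)$. It is zero if $\dim B_j>k$, because then $\alpha_j\inv(S)$ is empty by \eqref{dimensions}. If $\dim B_j=k$, then $\alpha_j\inv(S)$ is finite and we get a multiple of $\beta_{j*}[B_j]$. This chain lies in $\Na_{-k}C_k(M)$, since the constant $1$ describes $[B_j]$. Thus \eqref{leibniz} gives
$$
c=\partial hc+h\partial c+z,\qquad z\in\Na_{-k}C_k(M)\subset\Na_pC_k(M).
$$

It remains to see that $h\partial c\in\Na_pC_k(M)$. The function $2\cdot\one_W\cdot a^*\varphi$ on $V$ is Nash constructible by Lemma \ref{functions}, and
$$
2\cdot\one_W\cdot a^*\varphi\equiv2^{k+p}\,\one_{W\cap a\inv T}\pmod{2^{k+p+1}\Z}
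$$
outside $W\cap a\inv R$, which has dimension less than $k$. So $[W\cap a\inv T]\in\Na_pC_k(V)$, and we apply $b_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pure}]
We must show that $H_k(\Na_pC_*(M))\to H_k(M)$ is bijective for $k\ge-p$. Proposition \ref{key}, applied to a $k$-cycle, gives surjectivity. Suppose that $c\in\Na_pC_k(M)$ and $c=\partial e$. By the same proposition, $e$ differs by a boundary from a chain $e'\in\Na_pC_{k+1}(M)$. Then $c=\partial e'$, which gives injectivity.
\end{proof}

\subsection{Consequences for algebraic varieties}\label{consequences}

Theorem \ref{pure} covers nonsingular projective varieties. The next corollary serves only to admit nonprojective resolutions in Corollary \ref{recursion}.

\begin{cor}\label{complete}
The conclusion of Theorem \ref{pure} holds for every compact nonsingular variety $X$.
\end{cor}

\begin{proof}
By Chow's lemma and Hironaka's elimination of indeterminacy, finitely many blowups with nonsingular nowhere dense centers make $X$ projective. Let \eqref{square} be one such blowup. By Poincar\'e duality $H_*(\tilde X)\to H_*(X)$ is onto, so the homology sequence of the square breaks into short exact sequences. Hence $F_p^{can}C_*$ takes the square to one with exact total complex. So does $\Na_pC_*$, by \eqref{exact}. The assertion for $\tilde X$, $Y$ and $\tilde Y$ therefore implies it for $X$, and we conclude by induction on the dimension and the number of blowups.
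\end{proof}

Let $X$ be compact of dimension $k$, and let $\pi:\tilde X\to X$ be a resolution. Restriction to a common dense open subvariety identifies $C_k(X)$ with $C_k(\tilde X)$. We write this identification as $c\mapsto\pi\inv c$.

\begin{cor}\label{recursion}
In this situation, for $c\in C_k(X)$ and $p\ge-k$,
\begin{equation}\label{rule}
c\in\Na_pC_k(X)\iff\partial(\pi\inv c)\in\Na_pC_{k-1}(\tilde X).
\end{equation}
Consequently $\Na_0C_*(X)=C_*(X)$ for every variety $X$.
\end{cor}

\begin{proof}
By \eqref{split}, $c\in\Na_p$ if and only if $\pi\inv c\in\Na_p$. This gives the forward implication. If $\partial(\pi\inv c)\in\Na_p$, then by Corollary \ref{complete} it equals $\partial e$ for some $e\in\Na_pC_k(\tilde X)$. The top-dimensional cycle $\pi\inv c+e$ is a union of connected components of the real points of $\tilde X$, so it lies in $\Na_{-k}\subset\Na_p$. This gives the converse.

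For the last assertion, \eqref{split} lets us replace $X$ by a compactification of the Zariski closure of a given $k$-chain. Now use \eqref{rule} with $p=0$, and induction on $k$.
\end{proof}

The \emph{geometric filtration} $\mathcal G$ of \cite{MP} is specified by four conditions: it vanishes on $k$-chains for $p<-k$; it restricts to the corresponding filtration on closed subvarieties; a chain has the same level as its closure in a compactification; and \eqref{rule} holds whenever $\partial(\pi\inv c)$ lies in a normal crossing divisor. By induction on $k$, at most one filtration satisfies these conditions. By \eqref{split} and Corollary \ref{recursion}, $\Na$ satisfies them. So $\mathcal G$ exists and equals $\Na$.

\begin{proof}[Proof of Theorem \ref{main}, except uniqueness]
By Proposition \ref{formal} and Corollary \ref{recursion}, $\Na C_*$ is a functor $\Sch\to\Cat$. The sequences \eqref{exact} make it additive, with $\delta$ given by restriction of chains. It is acyclic because the two rows of \eqref{square} give sequences \eqref{exact} with the same quotient. On $\V$, the natural inclusion $\Na C_*\to F^{can}C_*$ is a quasi-isomorphism by Theorem \ref{pure}.
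\end{proof}

\section{Uniqueness of the weight complex}\label{unique}

\subsection{Hyperresolutions}

Let $X$ be an $I$-diagram of compact varieties. By a \emph{hyperresolution} of $X$ we mean a diagram $X_\bullet$ of type $I\times\square_n^+$ such that $X_\emptyset=X$, the remaining part $X'_\bullet$ lies in $\V$, and every acyclic functor takes the cube $X_{i,\bullet}$ to an acyclic cube, for each $i\in I$. We recall the construction from \cite{GNPP}, Expos\'e I.

\begin{lem}\label{hyper}
Every diagram of compact varieties has a hyperresolution.
\end{lem}

\begin{proof}
We use induction on $d=\max\dim X_i$. If all the $X_i$ are empty, take the identity map. Otherwise let $\mathcal Z_i$ be the finite set of images of irreducible components of the $X_j$ under the arrows $j\to i$, the identity included. An arrow $u:i\to j$ maps each $Z\in\mathcal Z_i$ onto some $uZ\in\mathcal Z_j$. By descending induction on $i$, choose projective resolutions $\tilde Z\to Z$ on which all the rational maps $\tilde Z\dashrightarrow\widetilde{uZ}$ are regular. These maps compose correctly, since they do so generically. Thus the $\tilde X_i=\bigsqcup_{Z\in\mathcal Z_i}\tilde Z$ form a diagram in $\V$.

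The map $\tilde X_i\to X_i$ is an isomorphism outside a closed subvariety $Y_i\subset X_i$ of dimension less than $d$. Enlarge $Y_i$ by the images of the $Y_j$ under all arrows $j\to i$. We obtain an acyclic square \eqref{square} of $I$-diagrams, in which $Y$ and $\tilde Y$ have dimension less than $d$.

By induction the diagram $\tilde Y\to Y$ has a hyperresolution $\tilde Y_\bullet\to Y_\bullet$. Regard it as a single cube, and replace its last edge $\tilde Y\to Y$ by $\tilde X\to X$. Call the result $X_\bullet$. An acyclic functor takes the old cube to an acyclic cube. The map from the old cube to the new one is the identity except on the last edge, where it is \eqref{square}. So the functor also takes the new cube to an acyclic cube.
\end{proof}

\subsection{Extension of morphisms}

\begin{prop}\label{extend}
Let $\FA,\FB:\Sch\to\Ho\Cat$ be acyclic additive rectified functors. Every morphism $\theta$ between their restrictions to $\V$ extends uniquely to a morphism of additive functors $\FA\to\FB$.
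\end{prop}

\begin{proof}
First let $X$ be a diagram of compact varieties, with a hyperresolution $X_\bullet$. Any extension must have $\theta_X$ equal to the composite
$$
\theta(X_\bullet):\ \FA(X)\xrightarrow{\ \varepsilon\inv\ }\s\FA(X'_\bullet)\xrightarrow{\ \s\theta\ }\s\FB(X'_\bullet)\xrightarrow{\ \varepsilon\ }\FB(X).
$$
This construction commutes with restriction along functors $J\to I$. By naturality of $\varepsilon$, it returns the given $\theta_X$ when $X$ lies in $\V$.

To compare two hyperresolutions of $X$, glue them along $X$ to form one diagram $D$, and choose a hyperresolution $D_\bullet$ of $D$. Let $X_\bullet$ be either of the two. By the properties just noted, $\theta(D_\bullet):\FA(D)\to\FB(D)$ restricts to the given $\theta$ on $X'_\bullet$. By naturality of $\varepsilon$, its restriction to $X$ is then $\theta(X_\bullet)$. So $\theta_X=\theta(X_\bullet)$ is well-defined and compatible with restriction. It is natural in $X$, since a morphism of diagrams is itself a diagram.

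Now let $U$ be any $I$-diagram in $\Sch$, and choose compactifications $\overline U_i$. By descending induction on $i$, let $X_i$ be the closure of $U_i$ in $\overline U_i\times\prod X_j$, with one factor for each non-identity arrow $i\to j$. As $U_i\to U_j$ is proper, the preimage of $U_j$ in $X_i$ is $U_i$. Hence $U=X\setminus Y$ for a diagram of compact pairs $(X,Y)$. We are forced to put
$$
\theta_U=\delta\circ\Cone(\theta_{Y\to X})\circ\delta\inv .
$$
Any two diagrams of compact pairs with complement $U$ are dominated by a third, the closure of $U$ in their product. So $\theta_U$ is independent of the choice, by naturality of $\delta$. Taking $Y=\emptyset$ shows that it agrees with the first definition when $U$ is compact. It is compatible with restriction, and therefore natural, as before.
\end{proof}

Apply the proposition to an isomorphism $\theta$ and to its inverse. By uniqueness the two extensions are inverse to each other. This finishes the proof of Theorem \ref{main}.

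\section{Appendix: Chains in general position}

Let $X$ be a locally compact semialgebraic space. Its semialgebraic subsets of dimension at most $k$ form a $\Z_2$ vector space under symmetric difference, and $C_k(X)$ is the quotient by the sets of smaller dimension. The class of $S$ is written $[S]$; it equals the class of the closure of $S$. In a triangulation compatible with $S$, the boundary $\partial[S]$ consists of the $(k-1)$-simplices of $X$ adjacent to an odd number of $k$-simplices of $S$. For a proper continuous semialgebraic map $f$, the chain $f_*[S]$ consists of the points with a finite odd number of preimages in $S$.

The boundary commutes with proper pushforward and with restriction to open sets, and it satisfies the Leibniz rule on products. The complex $C_*(X)$ computes Borel-Moore homology (\emph{cf.}\ \cite{BCR} 11.7).

\begin{lem}\label{position}
Let $V$ and $M\subset\R^n$ be Nash manifolds of pure dimensions $m+1$ and $m$, let $a:V\to M$ be a Nash map, and let $W\subset V$ be as in Lemma \ref{functions} (4). Let $S,T,R\subset M$ be semialgebraic, with $[S]\in C_k(M)$ and $\partial[S]=[T]$. Then there is a Nash diffeomorphism $\gamma$ of $M$ such that \eqref{dimensions} and \eqref{leibniz} hold with $\gamma a$ in place of $a$.
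\end{lem}

\begin{proof}
For $s$ in a small open ball $P\subset\R^n$ about $0$, the map $\gamma_s(x)=\rho(x+s)$ is a Nash diffeomorphism of $M$. Put $\Phi(v,s)=\gamma_s(a(v))$. For $L=S,T,R$ consider the sets
$$
L_W=(W\times P)\cap\Phi\inv L,\qquad L_{\partial W}=(\partial W\times P)\cap\Phi\inv L .
$$
The map $\Phi$ is a submersion in the variable $s$. So near any point of $V\times P$ there is a linear map $\ell:\R^n\to\R^{n-m}$ for which
$$
(v,s)\mapsto(\Phi(v,s),\,v,\,\ell(s))\in M\times V\times\R^{n-m}
$$
is a local Nash diffeomorphism. It identifies $L_W$ and $L_{\partial W}$ locally with $L\times W\times\R^{n-m}$ and $L\times\partial W\times\R^{n-m}$. Dimensions and boundaries can be computed locally, so
$$
\dim L_W\le\dim L+1+n,\qquad\dim L_{\partial W}\le\dim L+n,
$$
and the Leibniz rule gives $\partial[S_W]=[T_W]+[S_{\partial W}]$.

By Hardt's theorem (\cite{BCR} 9.3.2), the projection $V\times P\to P$ has a semialgebraic trivialization over some open ball $P'\subset P$ that is compatible with these six sets. Fix $s\in P'$. Over $P'$ the trivialization turns each set into the product of $P'$ with its fiber over $s$. Removing the factor $P'$ gives \eqref{dimensions} and \eqref{leibniz} for $\gamma_sa$.
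\end{proof}

\end{document}
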